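\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\bo}{\mathscr{L}}
\newcommand{\hs}{\mathscr{L}_2}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the weak error representation for linear
stochastic evolution equations with additive L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
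\maketitle

\begin{abstract}
Kov\'acs, Lindner and Schilling found an exact formula for the weak error in
approximations of stochastic convolutions driven by square-integrable L\'evy
noise. We derive it directly from the L\'evy--Khinchin formula. For the test
functions $e^{i\langle v,\cdot\rangle}$ it is the fundamental theorem of
calculus, and all other test functions are reached by dominated convergence.
The proof needs no It\^o formula, Kolmogorov equation, Poisson random measure
or Malliavin calculus. It applies to all square-integrable kernels and all test
functions with Lipschitz gradient. We also recover the weak convergence rates
for finite element schemes for the heat, Volterra and wave equations.
\end{abstract}

\section{Introduction}

Fix a time $T>0$, a real separable Hilbert space $H$, and a centred,
square-integrable L\'evy process $L$ without Gaussian part, with values in
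another Hilbert space. The solution of a linear evolution equation with
additive noise $B\,\dl L$ is given at time $T$ by
\begin{equation}\label{eq:X}
X(T)=E(T)X_0+\int_0^TE(T-s)B\,\dl L(s),
\end{equation}
where $E(t)$ is the solution operator of the deterministic problem. The usual
discretizations in space and time lead to a random variable of the same kind,
\begin{equation}\label{eq:Xt}
\tilde X(T)=\tilde E(T)X_0+\int_0^T\tilde E(T-s)B\,\dl L(s).
\end{equation}
For a test function $G:H\to\R$, the weak error of the discretization is
\[
e(T):=\E\big(G(\tilde X(T))-G(X(T))\big).
\]
The main theorem of Kov\'acs, Lindner and Schilling \cite[Theorem~3.3]{KLS}
expresses $e(T)$ through the L\'evy measure of $L$, for every $G\in C^2(H,\R)$
with bounded second derivative. Their proof first rewrites integrals against
$L$ as integrals against a compensated Poisson random measure. One application
of It\^o's formula gives a backward Kolmogorov equation, and an approximation
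argument shows that its solution is continuously differentiable in time. This
permits a second application of It\^o's formula. Two further limits reach the
terminal time and the unbounded test functions.

The purpose of this note is a simpler proof of that theorem, which is
Theorem~\ref{thm:rep} below. Let $W(t)$ be obtained from \eqref{eq:Xt} by using
the exact kernel instead of the approximate one for $s>t$. If
$G=e^{i\langle v,\cdot\rangle}$, then $\E G(W(t))$ is an explicit exponential,
and the representation formula says that this function of $t$ is the integral
of its derivative. The formula is linear in $G$, involves only $G$ and $G'$,
and passes to limits by dominated convergence. Hence it extends from
trigonometric polynomials to all test functions. From stochastic analysis we
use only the characteristic function of $L$ and the construction of the
stochastic integral. Since the only time derivative taken is that of an
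explicit scalar function, no regularity theory is needed. In particular, the
strong continuity of $E$ and the domination condition in
\cite[Assumption~2.6(iv),(v)]{KLS} can be dropped, and it is enough that $G'$
is Lipschitz.

For completeness we deduce the weak rates of \cite{KLS} for the heat and
Volterra equations (Theorem~\ref{thm:par}) and for the wave equation
(Theorem~\ref{thm:wave}). This part rests on published error estimates for the
deterministic equations. It condenses the computations of \cite{KLS,KP}, and we
claim no new idea in it.

The approach through Kolmogorov's equation was developed for Gaussian noise in
\cite{DP,KLL,KP} and for impulsive noise in \cite{LS}; see \cite{CHLW} for
recent work on multiplicative jump noise. A second approach to weak rates with
L\'evy noise is due to Barth and St\"uwe \cite{BS}, who already allow test
functions with Lipschitz gradient, and to Andersson and Lindner \cite{AL1,AL2}.
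It expands $G$ along the segment from $X(T)$ to $\tilde X(T)$, and so gives a
different expression for the error. It keeps the Poisson random measure and
relies on the duality formula of Poisson Malliavin calculus.

The ingredients of our argument are classical. The variables $W(t)$ are a
continuous form of Lindeberg's replacement scheme and are implicit in
\cite{DP,KLS}. The closest work in method is that of Houdr\'e, P\'erez-Abreu
and Surgailis \cite{HPS}, who use Fourier transforms to obtain an interpolation
formula for infinitely divisible laws in finite dimensions, along a straight
line of characteristic exponents. Iterated pointwise approximation by
trigonometric polynomials is a standard device for Kolmogorov operators in
Hilbert space; see \cite{DaP,Man}. Our contribution is the observation that
these tools suffice for the theorem of \cite{KLS} in full generality.

Section~\ref{sec:setting} fixes the setting and records the characteristic
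function of a stochastic integral. Section~\ref{sec:rep} contains the
representation formula and its proof. Sections~\ref{sec:par} and~\ref{sec:wave}
treat the parabolic equations and the wave equation.

\section{Setting and preliminaries}\label{sec:setting}

\noindent\textbf{General notation.}
All Hilbert spaces are real and separable. We write $\bo$ and $\hs$ for spaces
of bounded and of Hilbert--Schmidt operators, $\langle\cdot,\cdot\rangle$ for
the inner product of $H$, and $\|\cdot\|$ for the norms of $H$ and $\bo(H)$.
Let $C^{1,1}(H)$ be the space of Fr\'echet differentiable $G:H\to\R$ whose
gradient $G':H\to H$ is Lipschitz, and let $[G]$ be the Lipschitz constant of
$G'$. This space contains all $C^2$ functions with bounded second derivative.
The Taylor remainder
\[
\cR_G(x,a):=G(x+a)-G(x)-\langle G'(x),a\rangle
=\int_0^1\langle G'(x+\theta a)-G'(x),a\rangle\,\dl\theta
\]
satisfies
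\begin{equation}\label{eq:taylor}
|\cR_G(x,a)|\le\tfrac12[G]\,\|a\|^2,\qquad x,a\in H.
\end{equation}

\subsection{The driving process and its integrals}\label{sec:L}

Let $(\Omega,\cF,(\cF_t),\mathbb P)$ satisfy the usual conditions. Let $L$ be
an adapted L\'evy process in a Hilbert space $U_1$ such that $L(t)-L(s)$ is
independent of $\cF_s$ for $s\le t$. We take $L$ centred, square-integrable and
without Gaussian part. Equivalently, its L\'evy measure $\nu$ satisfies
$\int\|y\|_{U_1}^2\,\nu(\dl y)<\infty$ and
\begin{equation}\label{eq:LK}
\E e^{i\langle x,L(t)\rangle_{U_1}}
=\exp\Big(t\int_{U_1}\chi(\langle x,y\rangle_{U_1})\,\nu(\dl y)\Big),
\qquad\chi(s):=e^{is}-1-is.
\end{equation}
The covariance operator $Q_1$ of $L$ is the nuclear operator with
$\langle Q_1x,x\rangle_{U_1}=\int\langle x,y\rangle_{U_1}^2\,\nu(\dl y)$. Put
$U_0:=Q_1^{1/2}(U_1)$, with norm $\|Q_1^{-1/2}\cdot\|_{U_1}$, and denote the
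norm of $\hs^0:=\hs(U_0,H)$ by $\|\cdot\|_2$.

For $S\in\bo(U_1,H)$, summation over an orthonormal basis of $H$ gives
$\int\|Sy\|^2\,\nu(\dl y)=\operatorname{Tr}(SQ_1S^*)$, that is,
\begin{equation}\label{eq:iso}
\int_{U_1}\|Sy\|^2\,\nu(\dl y)=\|S\|_2^2.
\end{equation}
Such operators are dense in $\hs^0$. Indeed, the eigenvectors of $Q_1$ with
nonzero eigenvalue form, after rescaling, an orthonormal basis of $U_0$. If
$q_n$ is the orthogonal projection of $U_1$ onto the span of the first $n$ of
them, then $Sq_n\in\bo(U_1,H)$ and $Sq_n\to S$ in $\hs^0$ for every
$S\in\hs^0$. We may therefore define $y\mapsto Sy$ as the limit of
$y\mapsto Sq_ny$ in $L^2(\nu;H)$; this is also its meaning in \cite{KLS}. The
identity \eqref{eq:iso} persists, and so does the rule $(S'S)y=S'(Sy)$ for
$S'\in\bo(H)$. In this way each $\Phi\in L^2(0,T;\hs^0)$ gives an element
$(t,y)\mapsto\Phi(t)y$ of $L^2(0,T;L^2(\nu;H))=L^2(\dl t\otimes\nu;H)$.

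The stochastic integral of a step function
$\Phi=\sum_j\mathbf 1_{(s_{j-1},s_j]}S_j$ with $S_j\in\bo(U_1,H)$ is
$\sum_jS_j(L(s_j)-L(s_{j-1}))$. These step functions are dense in
$L^2(0,T;\hs^0)$, and the integral is extended by the isometry
\begin{equation}\label{eq:ito}
\E\Big\|\int_0^T\Phi\,\dl L\Big\|^2=\int_0^T\|\Phi(t)\|_2^2\,\dl t;
\end{equation}
see \cite[Chapter~8]{PZ}. By construction, $\int_t^T\Phi\,\dl L$ is independent
of $\cF_t$. We use c\`adl\`ag, hence jointly measurable, versions of integral
processes. The following formula is well known.

\begin{lemma}\label{lem:cf}
For $\Phi\in L^2(0,T;\hs^0)$ and $v\in H$,
\[
\E\exp\Big(i\Big\langle v,\int_0^T\Phi\,\dl L\Big\rangle\Big)
=\exp\Big(\int_0^T\!\!\int_{U_1}\chi(\langle v,\Phi(t)y\rangle)\,
\nu(\dl y)\,\dl t\Big).
\]
\end{lemma}

\begin{proof}
For a step function as above, use the independence of the increments and
\eqref{eq:LK} with $x=S_j^*v$. Both sides are continuous in $\Phi$. For the left
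side this follows from \eqref{eq:ito}. For the right side it follows from
$|\chi(s)-\chi(s')|\le(|s|+|s'|)|s-s'|$, the Cauchy--Schwarz inequality and
\eqref{eq:iso}.
\end{proof}

\subsection{The solution and its approximation}

\begin{assumption}\label{ass}
The process $L$ is as in Subsection~\ref{sec:L}, and
\[
X(T)=\xi+\int_0^T\Phi\,\dl L,\qquad
\tilde X(T)=\tilde\xi+\int_0^T\tilde\Phi\,\dl L,
\]
where $\xi,\tilde\xi\in L^2(\Omega,\cF_0,\mathbb P;H)$ and
$\Phi,\tilde\Phi\in L^2(0,T;\hs^0)$.
\end{assumption}

The setting of \cite[Assumption~2.6]{KLS} is a special case, with
\begin{equation}\label{eq:dict}
\xi=E(T)X_0,\quad\tilde\xi=\tilde E(T)X_0,\quad
\Phi(t)=E(T-t)B,\quad\tilde\Phi(t)=\tilde E(T-t)B.
\end{equation}

\section{The error representation formula}\label{sec:rep}

\subsection{Statement of the result}

Let Assumption~\ref{ass} hold and let $G\in C^{1,1}(H)$. Set
$F:=\tilde\Phi-\Phi$ and
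\[
\tilde Y(t):=\tilde\xi+\int_0^t\tilde\Phi\,\dl L,\qquad
Z(t):=\int_t^T\Phi\,\dl L,\qquad u(t,x):=\E G(x+Z(t)).
\]
The expectation exists because $G$ grows at most quadratically. Applying
\eqref{eq:taylor} at the point $x+Z(t)$ and taking expectations, we see that
$u(t,\cdot)$ is differentiable with $u_x(t,x)=\E G'(x+Z(t))$. Hence
$[u(t,\cdot)]\le[G]$. Since $Z(t)$ is independent of $\cF_t$, Fubini's theorem
gives
\begin{equation}\label{eq:indep}
\E u(t,\zeta)=\E G(\zeta+Z(t)),\qquad\E u_x(t,\zeta)=\E G'(\zeta+Z(t))
\end{equation}
for all $\zeta\in L^2(\Omega,\cF_t,\mathbb P;H)$.

With the substitution \eqref{eq:dict}, the next theorem contains
\cite[Theorem~3.3]{KLS}.

\begin{theorem}\label{thm:rep}
Under Assumption~\ref{ass}, let $G\in C^{1,1}(H)$ and put
\[
J(t,y):=u\big(t,\tilde Y(t)+\tilde\Phi(t)y\big)
-u\big(t,\tilde Y(t)+\Phi(t)y\big)
-\big\langle u_x(t,\tilde Y(t)),F(t)y\big\rangle.
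\]
Then $\E\int_0^T\!\int_{U_1}|J(t,y)|\,\nu(\dl y)\,\dl t<\infty$, and
\begin{equation}\label{eq:rep}
e(T)=\E\big\{u(0,\tilde\xi)-u(0,\xi)\big\}
+\E\int_0^T\!\!\int_{U_1}J(t,y)\,\nu(\dl y)\,\dl t.
\end{equation}
\end{theorem}

Before the proof we note two consequences. The first is
\cite[Corollary~3.5]{KLS}, and the second is the form used in the applications.

\begin{corollary}\label{cor}
Let the assumptions of Theorem~\ref{thm:rep} hold.

\textup{(i)} If moreover $G\in C^2(H,\R)$, then $J$ in \eqref{eq:rep} equals
$\int_0^1(\Psi_1+\Psi_2)\,\dl\theta$, where, with $a=\Phi(t)y$ and $f=F(t)y$,
\[
\Psi_1:=(1-\theta)\big\langle u_{xx}(t,\tilde Y(t)+a+\theta f)f,f\big\rangle,
\qquad
\Psi_2:=\big\langle u_{xx}(t,\tilde Y(t)+\theta a)a,f\big\rangle.
\]
Both functions are integrable for
$\mathbb P\otimes\dl t\otimes\nu\otimes\dl\theta$.

\textup{(ii)} Let $b:H\times H\to[0,\infty]$ be measurable with
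$|\langle G'(x+a)-G'(x),f\rangle|\le b(a,f)$ for all $x,a,f\in H$; one choice
is $b(a,f)=[G]\|a\|\|f\|$. With $\eta:=\|\tilde\xi-\xi\|_{L^2(\Omega;H)}$,
\begin{equation}\label{eq:bound}
\begin{aligned}
|e(T)|\le{}&\|G'(X(T))\|_{L^2(\Omega;H)}\,\eta
+\frac{[G]}2\Big(\eta^2+\int_0^T\|F(t)\|_2^2\,\dl t\Big)\\
&+\int_0^T\!\!\int_{U_1}b\big(\Phi(t)y,F(t)y\big)\,\nu(\dl y)\,\dl t.
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
With $a=\Phi(t)y$ and $f=F(t)y$ we have
\begin{equation}\label{eq:split}
J(t,y)=\cR_{u(t,\cdot)}(\tilde Y(t)+a,f)
+\big\langle u_x(t,\tilde Y(t)+a)-u_x(t,\tilde Y(t)),f\big\rangle.
\end{equation}
In (i), dominated convergence shows that $u(t,\cdot)$ is $C^2$ with
$u_{xx}(t,x)=\E G''(x+Z(t))$. By Taylor's formula, the two terms in
\eqref{eq:split} are $\int_0^1\Psi_1\,\dl\theta$ and
$\int_0^1\Psi_2\,\dl\theta$. Integrability follows from
$|\Psi_1|+|\Psi_2|\le[G](\|f\|^2+\|a\|\|f\|)$ and \eqref{eq:iso}.

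In (ii), the two terms in \eqref{eq:split} are bounded in modulus by
$\frac12[G]\|f\|^2$ and $b(a,f)$. By \eqref{eq:indep}, the first term in
\eqref{eq:rep} equals $\E\{G(X(T)+\tilde\xi-\xi)-G(X(T))\}$. Now
\eqref{eq:taylor} and \eqref{eq:iso} give \eqref{eq:bound}.
\end{proof}

\subsection{Proof of the representation formula}

Observe that
\[
J(t,y)=\cR_{u(t,\cdot)}\big(\tilde Y(t),\tilde\Phi(t)y\big)
-\cR_{u(t,\cdot)}\big(\tilde Y(t),\Phi(t)y\big).
\]
By \eqref{eq:taylor}, $|J|\le[G]\,w$ with
$w(t,y):=\|\tilde\Phi(t)y\|^2+\|\Phi(t)y\|^2$, and $w$ is integrable for
$\dl t\otimes\nu$ by \eqref{eq:iso}. This proves the first assertion.

Now put
\[
W(t):=\tilde Y(t)+Z(t)
=\tilde\xi+\int_0^t\tilde\Phi\,\dl L+\int_t^T\Phi\,\dl L.
\]
Then $W(T)=\tilde X(T)$. By \eqref{eq:indep} we have
$\E u(0,\xi)=\E G(X(T))$, $\E u(0,\tilde\xi)=\E G(W(0))$, and
$\E\cR_{u(t,\cdot)}(\tilde Y(t),a)=\E\cR_G(W(t),a)$ for $a\in H$. So
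\eqref{eq:rep} is equivalent to
\begin{equation}\label{eq:star}
\begin{aligned}
&\E G(W(T))-\E G(W(0))\\
&\qquad=\int_0^T\!\!\int_{U_1}\E\Big\{\cR_G\big(W(t),\tilde\Phi(t)y\big)
-\cR_G\big(W(t),\Phi(t)y\big)\Big\}\,\nu(\dl y)\,\dl t.
\end{aligned}
\end{equation}
This identity is linear in $G$. For complex-valued $G$ we read it separately
for the real and imaginary parts.

\medskip\noindent\emph{Step 1: Exponentials.}
Let $G(x)=e^{i\langle v,x\rangle}$ with $v\in H$. Put
$\psi(t):=\int\chi(\langle v,\Phi(t)y\rangle)\,\nu(\dl y)$, and define
$\tilde\psi$ in the same way from $\tilde\Phi$. Both lie in $L^1(0,T)$, since
$|\chi(s)|\le s^2/2$. Apply Lemma~\ref{lem:cf} to
$\mathbf 1_{[0,t]}\tilde\Phi+\mathbf 1_{(t,T]}\Phi$. Its integral is
independent of $\tilde\xi$, so
\[
\varphi(t):=\E G(W(t))
=\E G(\tilde\xi)\cdot\exp\Big(\int_0^t\tilde\psi(s)\,\dl s
+\int_t^T\psi(s)\,\dl s\Big).
\]
Thus $\varphi$ is absolutely continuous, and
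\[
\varphi(T)-\varphi(0)=\int_0^T\varphi(t)\big(\tilde\psi(t)-\psi(t)\big)\,\dl t.
\]
This is exactly \eqref{eq:star}, because
$\cR_G(x,a)=G(x)\chi(\langle v,a\rangle)$. By linearity, \eqref{eq:star} holds
for all trigonometric polynomials.

\medskip\noindent\emph{Step 2: Limits.}
Suppose that \eqref{eq:star} holds for $G_1,G_2,\ldots\in C^{1,1}(H)$ and that
\begin{equation}\label{eq:conv}
G_n\to G\ \text{ and }\ G_n'\to G'\ \text{ pointwise},\qquad\sup_n[G_n]<\infty.
\end{equation}
By \eqref{eq:taylor} there is a constant $C$, independent of $n$, such that
$|G_n(x)|\le C(1+\|x\|^2)$ and the expression in braces in \eqref{eq:star} is
bounded in modulus by $Cw(t,y)$. As $W(0)$ and $W(T)$ are square-integrable,
dominated convergence gives \eqref{eq:star} for $G$.

\medskip\noindent\emph{Step 3: All test functions.}
Let $x_1,x_2,\ldots$ be the coordinates of $x\in H$ in an orthonormal basis. We
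regard a function on $\R^m$ as a function on $H$ of $x_1,\ldots,x_m$, and apply
Step~2 three times.

(a) Let $g\in C^{1,1}(\R^m)$ be periodic in each variable. Let $k_n$ be the
product Fej\'er kernels on the corresponding torus. They are nonnegative
trigonometric polynomials of integral one, and by Fej\'er's theorem
$f*k_n\to f$ uniformly for every continuous $f$ on the torus. The trigonometric
polynomials $g*k_n$ have gradients $g'*k_n$, so $[g*k_n]\le[g]$ and they
converge to $g$ in the sense of \eqref{eq:conv}. Hence \eqref{eq:star} holds
for $g$.

(b) Let $g\in C^{1,1}(\R^m)$ be arbitrary. The map
$s_n(x):=(n\sin(x_j/n))_{j\le m}$ is $1$-Lipschitz, bounded by $n\sqrt m$, and
tends pointwise to the identity of $\R^m$. The function $g_n:=g\circ s_n$ is
periodic in each variable, and
\[
\partial_jg_n(x)=\cos(x_j/n)\,(\partial_jg)(s_n(x)).
\]
This product has Lipschitz constant at most
$[g]+n^{-1}\big(\|g'(0)\|+[g]\,n\sqrt m\big)$, which is bounded in $n$. So
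$g_n\to g$ in the sense of \eqref{eq:conv}, and \eqref{eq:star} holds for $g$
by (a).

(c) Let $G\in C^{1,1}(H)$, and let $\pi_m$ be the orthogonal projection onto
the first $m$ coordinates. By (b), \eqref{eq:star} holds for
$G_m:=G\circ\pi_m$. Since $G_m'(x)=\pi_mG'(\pi_mx)$, we have $[G_m]\le[G]$, and
$G_m\to G$ in the sense of \eqref{eq:conv}. Hence \eqref{eq:star} holds for
$G$, and Theorem~\ref{thm:rep} is proved.\qed

\section{Applications to parabolic equations}\label{sec:par}

From now on $H=L^2(\dom)$, where $\dom\subset\R^d$ is a bounded convex domain,
and $\Lambda=-\Delta$ carries Dirichlet boundary conditions. For $s\in\R$ let
$\dot H^s$ be the associated space with norm $|v|_s:=\|\Lambda^{s/2}v\|$. We
assume continuous embeddings $U_0\subset H\subset U_1$, and put $Q:=J_0J_0^*$,
where $J_0:U_0\to H$ is the first of them. Then $U_0=Q^{1/2}(H)$ and
$\|S\|_2=\|SQ^{1/2}\|_{\hs(H)}$.

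Let $S_h\subset\dot H^1$ be finite element spaces, with discrete Laplacian
$\Lambda_h$ and $L^2$-projection $P_h$, the latter extended to $\dot H^{-1}$ by
duality. The Ritz projection $\Pi_h$ is assumed to satisfy
\begin{equation}\label{eq:ritz}
\|\Pi_hv-v\|\le Ch^s|v|_s,\qquad1\le s\le r,
\end{equation}
with $r=2$ in this section. Put $\dt:=T/N$, $t_n:=n\dt$ and
$\ell_n:=\int_{t_{n-1}}^{t_n}P_h\,\dl L$. Constants $C$ may depend on $T$, the
data and the test function, but not on $h$, $\dt$ or $t$.

We treat together the heat equation $\dl X+\Lambda X\,\dl t=\dl L$, to which we
assign the parameter $\rho=1$, and the Volterra equation
\[
\dl X(t)+\Big(\int_0^t\frac{(t-s)^{\rho-2}}{\Gamma(\rho-1)}\Lambda X(s)\,
\dl s\Big)\dl t=\dl L(t),\qquad1<\rho<2,
\]
both with $X(0)=X_0$. The solution is \eqref{eq:X} with $B=I$. The scheme is
\[
X^n-X^{n-1}+\dt\sum_{j=1}^n\omega_{n-j}\Lambda_hX^j=\ell_n,\qquad X^0=P_hX_0,
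\]
where $\sum_{j\ge0}\omega_jz^j=((1-z)/\dt)^{1-\rho}$. For $\rho=1$ this is the
backward Euler method. For $t\in(t_{n-1},t_n]$, let $\tilde E(t)$ be the map
$X_0\mapsto X^n$ of the scheme without noise. By superposition, $X^N$ is the
variable $\tilde X(T)$ of \eqref{eq:Xt}.

The operators $E(t)$ and $\tilde E(t)$ are self-adjoint. With
$\delta:=h^{2/\rho}+\dt$, they satisfy the deterministic estimates
\begin{equation}\label{eq:detpar}
\|\tilde E(t)-E(t)\|\le C\delta t^{-1},\qquad
\|\Lambda^\alpha E(t)\|+\|\Lambda^\alpha\tilde E(t)\|\le Ct^{-\rho\alpha}
\end{equation}
for $0<t\le T$ and $\alpha\in\{0,1/(2\rho)\}$. For $\rho>1$ see
\cite[Proposition~3.1 and Theorem~3.1]{KP}, which build on \cite{LST}. For
$\rho=1$, the first estimate at the grid points is \cite[Theorem~7.7]{Tho}, and
$\|E(t_n)-E(t)\|\le\dt/t$ for $t\in(t_{n-1},t_n]$. The second follows from the
spectral theorem, the inequality $(1+\lambda\dt)^n\ge1+\lambda t_n$ for
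$\lambda\ge0$, and the identity $\|\Lambda^{1/2}v\|=\|\Lambda_h^{1/2}v\|$ on
$S_h$. As in \cite{KLS}, we use the cited estimates under the hypothesis
\eqref{eq:ritz}, through which the domain and the elements enter their proofs.

The following result comprises \cite[Theorem~4.5 and Subsection~4.2]{KLS}.

\begin{theorem}\label{thm:par}
Let $1\le\rho<2$, $0<\beta\le1/\rho$, $X_0\in L^2(\Omega,\cF_0,\mathbb P;H)$
and $g\in C^{1,1}(H)$. If
$\kappa:=\|\Lambda^{(\beta-1/\rho)/2}Q^{1/2}\|_{\hs(H)}<\infty$, then for
$\delta\le1/e$,
\[
\big|\E\big(g(X^N)-g(X(T))\big)\big|
\le C\big(h^{2\beta}+(\dt)^{\rho\beta}\big)\,|\log\delta|.
\]
\end{theorem}

\begin{proof}
Put $\gamma:=\rho\beta\in(0,1]$. For self-adjoint $S\in\bo(H)$ with range in
$\dot H^{1/\rho}$, H\"older's inequality in the eigenbasis of $\Lambda$ gives
\[
\|S\|_2\le\kappa\,\|\Lambda^{(1-\gamma)/(2\rho)}S\|
\le\kappa\,\|S\|^\gamma\,\|\Lambda^{1/(2\rho)}S\|^{1-\gamma}.
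\]
With the notation \eqref{eq:dict}, it follows from \eqref{eq:detpar} that
\[
\|\Phi(T-t)\|_2\le Ct^{(\gamma-1)/2},\qquad
\|F(T-t)\|_2\le Ct^{(\gamma-1)/2}\min(1,\delta/t)^\gamma,\qquad\eta\le C\delta.
\]
In particular Assumption~\ref{ass} holds. Apply \eqref{eq:bound} with
$b(a,f)=[g]\|a\|\|f\|$. By \eqref{eq:iso}, the integral against $\nu$ is at
most $[g]\|\Phi(t)\|_2\|F(t)\|_2$. Therefore
\[
|e(T)|\le C\delta+C\int_0^Tt^{\gamma-1}\min(1,\delta/t)^\gamma\,\dl t
\le C\delta^\gamma|\log\delta|,
\]
and $\delta^\gamma\le h^{2\beta}+(\dt)^{\rho\beta}$.
\end{proof}

\section{Application to the wave equation}\label{sec:wave}

We keep $H=L^2(\dom)$ and assume \eqref{eq:ritz} for some $r\ge2$. Put
$\cH^\alpha:=\dot H^\alpha\times\dot H^{\alpha-1}$, and let $P^1$ be the
projection onto the first component. The wave equation is
$\dl X+AX\,\dl t=B\,\dl L$, $X(0)=X_0$, in $\cH^0$, where
\[
A:=\begin{pmatrix}0&-I\\\Lambda&0\end{pmatrix},\qquad
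B:=\begin{pmatrix}0\\I\end{pmatrix}.
\]
The group $E(t)=e^{-tA}$ is unitary on $\cH^0$. Define $A_h$ by replacing
$\Lambda$ with $\Lambda_h$. Let $R$ be a real rational function such that
$|R(is)|\le1$ for $s\in\R$ and $R(is)-e^{-is}=O(|s|^{p+1})$ as $s\to0$, for
some integer $p\ge1$. The scheme is
\[
X^n=R(\dt A_h)(X^{n-1}+B\ell_n),\qquad X^0=P_hX_0,
\]
with $P_h$ acting on both components. Then $X^N$ is given by \eqref{eq:Xt},
where $\tilde E(t):=R(\dt A_h)^nP_h$ for $t\in(t_{n-1},t_n]$. We use the
deterministic estimate \cite[Corollary~4.11]{KLL}, in the form quoted in
\cite{KLS}: for $\alpha\ge0$ and $1\le n\le N$,
\begin{equation}\label{eq:detwave}
\big\|P^1(\tilde E(t_n)-E(t_n))\big\|_{\bo(\cH^\alpha,H)}
\le C\big(h^{\min(\alpha\frac r{r+1},r)}
+(\dt)^{\min(\alpha\frac p{p+1},p)}\big).
\end{equation}

Fix $\beta>0$, let $\dt\le1$, and set
\begin{gather*}
K(t):=P^1E(t)B=\Lambda^{-1/2}\sin(t\Lambda^{1/2}),\qquad
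D(t):=P^1(\tilde E(t)-E(t))B,\\
\eps:=h^{\min(2\beta\frac r{r+1},r)}+(\dt)^{\min(2\beta\frac p{p+1},1)}.
\end{gather*}
Write $|S|_{\sigma,\tau}:=\|\Lambda^{-\sigma/2}S\Lambda^{-\tau/2}\|$ for the
norm of $S$ as an operator from $\dot H^\tau$ to $\dot H^{-\sigma}$. The next
lemma is proved after the theorem.

\begin{lemma}\label{lem:wave}
For $0<t\le T$ we have $|D(t)|_{0,-1}\le C$ and
\[
|D(t)|_{0,2\beta-1}+|D(t)|_{0,\beta-1}^2+|D(t)|_{\beta,\beta-1}\le C\eps.
\]
\end{lemma}

Let $p_m$ be the orthogonal projection of $H$ onto the span of the first $m$
eigenfunctions of $\Lambda$. The following result contains
\cite[Theorem~5.3]{KLS}.

\begin{theorem}\label{thm:wave}
Let $X_0\in L^2(\Omega,\cF_0,\mathbb P;\cH^{2\beta})$ and $g\in C^{1,1}(H)$,
and put $\kappa:=\|\Lambda^{(\beta-1)/2}Q^{1/2}\|_{\hs(H)}$. Assume one of the
following:
\begin{itemize}
\item[\textup{(i)}] $\kappa<\infty$, $g\in C^2(H,\R)$ and
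$M_1:=\sup_x\|\Lambda^{\beta/2}g''(x)\Lambda^{-\beta/2}\|<\infty$;
\item[\textup{(ii)}]
$M_2:=\sup_m\int_{U_1}|p_my|_{-1}\,|p_my|_{2\beta-1}\,\nu(\dl y)<\infty$.
\end{itemize}
Then the wave equation has a unique weak solution $X$, and
\[
\big|\E\big(g(P^1X^N)-g(P^1X(T))\big)\big|\le C\eps.
\]
\end{theorem}

\begin{proof}
In case (ii), the inequality $|v|_{\beta-1}^2\le|v|_{-1}|v|_{2\beta-1}$ and
\eqref{eq:iso} give $\|\Lambda^{(\beta-1)/2}p_m\|_2^2\le M_2$ for all $m$. So
$\kappa<\infty$ in both cases. Hence
$\|E(t)B\|_{\hs(U_0,\cH^0)}=\|\Lambda^{-1/2}\|_2$ is a finite constant. Square
integrability of this norm in $t$ implies that there is a unique weak solution,
given by \eqref{eq:X}; see \cite[Chapter~9]{PZ}.

We apply \eqref{eq:bound} to the first components, so that $\xi=P^1E(T)X_0$,
$\tilde\xi=P^1\tilde E(T)X_0$, $\Phi(t)=K(T-t)$ and $F(t)=D(T-t)$. By
\eqref{eq:detwave} with $\alpha=0$ and $\alpha=2\beta$, we have
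$\eta\le C\min(1,\eps)$. By Lemma~\ref{lem:wave},
$\|D(t)\|_2^2\le\kappa^2|D(t)|_{0,\beta-1}^2\le C\eps$. It remains to choose
$b$ so that $\int b(Ky,Dy)\,\nu(\dl y)\le C\eps$, where $K=K(t)$ and $D=D(t)$.

In case (i), take $b(a,f)=M_1|a|_\beta|f|_{-\beta}$ for $a\in\dot H^\beta$, and
$b(a,f)=\infty$ otherwise. This is admissible because
$g'(x+a)-g'(x)=\int_0^1g''(x+\theta a)a\,\dl\theta$. By \eqref{eq:iso} and
Lemma~\ref{lem:wave},
\[
\int_{U_1}b(Ky,Dy)\,\nu(\dl y)
\le M_1\|\Lambda^{\beta/2}K\|_2\|\Lambda^{-\beta/2}D\|_2
\le M_1\kappa^2|D|_{\beta,\beta-1}\le C\eps.
\]

In case (ii), take $b(a,f)=[g]\|a\|\|f\|$. Since $|K|_{0,-1}\le1$,
\[
\int_{U_1}\|Kp_my\|\,\|Dp_my\|\,\nu(\dl y)\le M_2\,|D|_{0,2\beta-1}\le C\eps.
\]
For $S\in\{K,D\}$ we have
$\|S-Sp_m\|_2\le|S|_{0,-1}\|(I-p_m)\Lambda^{-1/2}\|_2\to0$. By \eqref{eq:iso}
we may therefore let $m\to\infty$ in the integral, which gives the required
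bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wave}]
We follow the symmetry and interpolation argument of \cite{KLS}. By the three
lines theorem, $|S|_{\sigma,\tau}$ is a log-convex function of $(\sigma,\tau)$.
In particular $|S|_{0,\beta-1}^2\le|S|_{0,-1}|S|_{0,2\beta-1}$, so only the
index pairs $(0,-1)$, $(0,2\beta-1)$ and $(\beta,\beta-1)$ need attention.

For $t\in(t_{n-1},t_n]$ we have $D(t)=D(t_n)+K(t_n)-K(t)$. Since $\Lambda$ has
a positive lower bound and $|\sin s-\sin s'|\le2|s-s'|^\theta$ for
$0\le\theta\le1$,
\[
|K(t_n)-K(t)|_{\sigma,\tau}\le C(\dt)^{\min(\sigma+\tau+1,1)}
\qquad\text{if }\sigma+\tau+1\ge0.
\]
This is at most $C$ for the first pair and at most $C\eps$ for the other two.
So it suffices to consider $D:=D(t_n)$.

As $B$ maps $\dot H^{\alpha-1}$ isometrically into $\cH^\alpha$, the right side
of \eqref{eq:detwave} bounds $|D|_{0,\alpha-1}$. The choices $\alpha=0$ and
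$\alpha=2\beta$ settle the first two pairs. The entries of $R(\dt A_h)^n$ are
real functions of $\Lambda_h$, so $D$ is self-adjoint and
$|D|_{\sigma,\tau}=|D|_{\tau,\sigma}$. If $\beta\ge1$, then $(\beta,\beta-1)$
lies on the segment from $(0,2\beta-1)$ to $(2\beta-1,0)$, whence
$|D|_{\beta,\beta-1}\le|D|_{0,2\beta-1}\le C\eps$. If $\beta<1$, then
$(\beta,\beta-1)=(1-\beta)(0,-1)+\beta(1,0)$, and the choice $\alpha=2$ gives
\[
|D|_{\beta,\beta-1}\le|D|_{0,-1}^{1-\beta}\,|D|_{0,1}^\beta
\le C\big(h^{\frac{2r}{r+1}}+(\dt)^{\frac{2p}{p+1}}\big)^\beta\le C\eps.
\qedhere
\]
\end{proof}

\end{document}
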